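\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\pf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\bu}{\bm{u}}
\newcommand{\Div}{\nabla\cdot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{A short existence proof for the Cahn-Hilliard-Biot model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Riethm\"uller, Storvik, Both and Radu on the existence of weak solutions to the Cahn-Hilliard-Biot model. A single approximation is used: each time step minimizes energy plus dissipation, and one explicit competitor yields the \textit{a priori} estimates. Strain and fluid content are treated as one variable, in which the energy is uniformly convex. One monotonicity inequality then gives strong convergence of strain, fluid content and pressure at once. The argument does not rely on viscosity. It therefore also covers the model without secondary consolidation, and it allows the Biot modulus and the Biot-Willis coefficient to depend on the phase-field.
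\end{abstract}

\begin{keyword}
Cahn-Hilliard \sep poroelasticity \sep weak solutions \sep minimizing movements \sep monotonicity
\end{keyword}
\end{frontmatter}

\section{Introduction}

A growing tumor is an example of a fluid-saturated porous solid whose composition changes over time. The composition determines stiffness and permeability, while stress and pore pressure act back on the composition. The Cahn-Hilliard-Biot model of Storvik, Both, Nordbotten and Radu~\cite{Storvik2022} describes this interaction as a generalized gradient flow that couples a phase-field to quasi-static poroelasticity.

Riethm\"uller, Storvik, Both and Radu~\cite[Theorem~1]{RSBR} proved that the model has global weak solutions when a volumetric viscosity (secondary consolidation) is added and the Biot modulus $M$ and the Biot-Willis coefficient $\alpha$ are constant. Our aim is a simpler proof of this theorem. The central difficulty is that the chemical potential is quadratic in the strain, so approximate strains must converge strongly, although the energy bounds them only in $L^2$.

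The components of the model are well understood; see \cite{ElliottGarcke} for the Cahn-Hilliard equation, \cite{Garcke2003,GLS} for its coupling to elasticity, and \cite{Showalter,Both2019} for the Biot equations. For the full system we know three existence proofs for global weak solutions, all with a viscous stress. The proof in~\cite{RSBR} uses a mixed Galerkin scheme with a projected energy. It reduces a differential-algebraic system to an ODE, derives compactness of the pressure from the viscosity, deduces compactness of the strain, and takes a second limit to reach general initial data. Abels, Garcke and Haselb\"ock~\cite{AGH} treat phase-dependent $M$ and $\alpha$ and mixed boundary conditions, using two levels of approximation, maximal regularity and the Leray-Schauder principle. Fritz~\cite{Fritz} uses a Galerkin scheme for potentials of quadratic growth, with a higher-order term in the energy if $\alpha$ depends on the phase. Short-time well-posedness is studied in~\cite{AH}.

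Our main simplification is to regard the strain and the fluid content as a single variable $z=(\eps(\bu),\theta)$. The energy is uniformly convex in $z$, and the conjugate variable is the pair $(\bm\sigma,p)$ of elastic stress and pressure. Strong convergence of approximations $z_\tau$ thus reduces to an upper bound for the space-time integral of
\[
 \bm\sigma_\tau:\eps(\bu_\tau-\bu)+p_\tau(\theta_\tau-\theta).
\]
The momentum balance controls the first term. The second tends to zero because $p_\tau$ is bounded in $L^2(0,T;H^1(\Omega))$ and $\theta_\tau$ converges strongly in the dual space. No separate compactness argument for the pressure is needed, and this was the step that required viscosity in~\cite{RSBR}. In addition, we discretize in time only. This removes the Galerkin bases, the projections, the differential-algebraic system and the approximation of the initial data.

The individual techniques are known. The scheme is De Giorgi's method of minimizing movements (see~\cite{AGS}). The closest earlier proof is that of Garcke~\cite{Garcke2003} for the Cahn-Larch\'e system, which combines this method with strong monotonicity in the strain. Incremental minimization is applied to poroelasticity in~\cite{Both2019}, and Riethm\"uller and Storvik~\cite{RS2026} use a convex-split finite element version of our incremental functional to analyze iterative solvers. Pairing a potential bounded in $H^1$ with a density controlled in the dual space is familiar from Alt and Luckhaus~\cite{AltLuckhaus} and from the analysis of diffusion in elastic solids~\cite{KR}. The truncation in Lemma~\ref{lem:potential} is due to Brezis and Strauss~\cite{BrezisStrauss}. Our contribution is to combine them so that the Biot coupling needs no separate treatment.

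Section~\ref{sec:model} sets out the model and the notion of solution. Section~\ref{sec:existence} states and proves the theorem, and Section~\ref{sec:conclusion} comments on its scope.

\section{The model and its variational formulation}\label{sec:model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with outer normal $\bm n$, let $0<T<\infty$, and put $Q=\Omega\times(0,T)$. The unknowns are the phase-field $\pf$, the chemical potential $\mu$, the displacement $\bu$, the fluid content $\theta$ and the fluid flux $\bm q$.

\subsection{The free energy}

For $s\in\R$ and $z=(\eps,\theta)\in Z:=\R^{d\times d}_{\rm sym}\times\R$, define
\[
 W(s,z)=\tfrac12\big(\eps-\cT(s)\big):\CC(s)\big(\eps-\cT(s)\big)+\tfrac12M(s)\big(\theta-\alpha(s)\tr\eps\big)^2,
 \qquad F(s,z)=\tfrac{\gamma}{\ell}\Psi(s)+W(s,z).
\]
Here $\CC$ is the stiffness tensor, $\cT$ the eigenstrain, $\Psi$ the double-well potential, and $\gamma,\ell>0$ are constants. For a state $X=(\pf,\bu,\theta)$ we always write $z=(\eps(\bu),\theta)$, where $\eps(\bu)=\frac12(\nabla\bu+\nabla\bu^\top)$. Its free energy is
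\[
 \cE(X)=\int_\Omega\frac{\gamma\ell}{2}|\nabla\pf|^2+F(\pf,z)\,dx .
\]
The elastic stress and the pore pressure are defined by $(\bm\sigma,p)=\partial_zW(\pf,z)$. With the abbreviations $\bm e=\eps(\bu)-\cT(\pf)$ and $r=\theta-\alpha(\pf)\Div\bu$, and all coefficients evaluated at $\pf$,
\begin{equation}\label{eq:derivatives}
 p=Mr,\qquad \bm\sigma=\CC\bm e-\alpha p\bm I,\qquad
 \partial_sW=\tfrac12\bm e:\CC'\bm e-\cT':\CC\bm e+\tfrac12M'r^2-\alpha'p\,\Div\bu .
\end{equation}

\subsection{System of equations}

Given a mobility $m$, a permeability $\kappa$, a viscosity $\eta$ and sources $R$, $\bm f$, $S_f$, the equations in $Q$ are
\begin{gather*}
 \partial_t\pf-\Div(m(\pf)\nabla\mu)=R,\qquad \mu=-\gamma\ell\Delta\pf+\partial_sF(\pf,z),\\
 -\Div\big(\eta\,\partial_t(\Div\bu)\bm I+\bm\sigma\big)=\bm f,\qquad
 \partial_t\theta+\Div\bm q=S_f,\qquad \bm q=-\kappa(\pf)\nabla p .
\end{gather*}
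On $\partial\Omega$ one requires $\bu=\bm0$ and $\nabla\pf\cdot\bm n=\nabla\mu\cdot\bm n=\bm q\cdot\bm n=0$. The initial values of $\pf$, $\theta$ and, if $\eta>0$, of $\Div\bu$ are $\pf_0$, $\theta_0$ and $\varepsilon_{v,0}$.

\subsection{Notation and tools from functional analysis}

We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_Q$ for the integral of a product over $\Omega$ and over $Q$, and $\|\cdot\|$, $\|\cdot\|_Q$ for the $L^2$ norms. Duality pairings are denoted by $\langle\cdot,\cdot\rangle$. The mean of $g$ over $\Omega$ is $g^\Omega$, and $L^2_0$ is the subspace of $L^2=L^2(\Omega)$ with mean zero. We put $V=H^1(\Omega)$ and $U=H^1_0(\Omega)^d$, and abbreviate $L^2(0,T;V)$ to $L^2(V)$, and similarly for other Bochner spaces. The space $H_0(\Div,\Omega)$ consists of the $L^2$ vector fields with divergence in $L^2$ and zero normal trace.

Let $a\in L^\infty(\Omega)$ have a positive lower bound. For $g\in L^2_0$, the Lax-Milgram lemma gives a unique $\cN_ag\in V\cap L^2_0$ such that
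\begin{equation}\label{eq:neumann}
 (a\nabla\cN_ag,\nabla\zeta)=(g,\zeta)\qquad\text{for all }\zeta\in V .
\end{equation}
The quadratic form $|g|_a^2:=\int_\Omega a|\nabla\cN_ag|^2\,dx$ on $L^2_0$ has derivative $2(\cN_ag,\cdot)$. It satisfies $|g|_a\le C\|g\|$, where $C$ depends only on $\Omega$ and the lower bound of $a$.

Besides the Poincar\'e and Korn inequalities and Rellich's theorem, we use two classical results.
\begin{itemize}
\item[(T1)] \emph{Aubin-Lions-Simon lemma} \cite[Corollary~4]{Simon}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding compact and the second continuous. A bounded sequence in $L^\infty(B_0)\cap H^1(B_1)$ is relatively compact in $C([0,T];B)$.
\item[(T2)] \emph{Vitali's theorem.} On $\Omega$ or $Q$, a uniformly integrable sequence that converges a.e.\ converges in $L^1$. In particular, if $h$ is continuous and $|h(y)|^k\le C(1+|y|^2)$ with $k\in\{1,2\}$, then $y_j\to y$ in $L^2$ implies $h(y_j)\to h(y)$ in $L^k$.
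\end{itemize}

\subsection{Variational equations}

\begin{definition}[Weak solution]\label{def:weak}
A weak solution is a quintuple $(\pf,\mu,\bu,\theta,\bm q)$ with
\begin{gather*}
 \pf\in L^\infty(V)\cap H^1(V'),\qquad \mu\in L^2(V),\qquad \bu\in L^\infty(U),\qquad \eta\,\Div\bu\in H^1(L^2),\\
 \theta\in L^\infty(L^2)\cap H^1(V'),\qquad \bm q\in L^2(Q)^d,\qquad \partial_sF(\pf,z)\in L^1(Q),
\end{gather*}
such that $\pf(0)=\pf_0$, $\theta(0)=\theta_0$, $(\eta\,\Div\bu)(0)=\eta\,\varepsilon_{v,0}$, and
\begin{subequations}\label{eq:weak}
\begin{align}
 \int_0^T\langle\partial_t\pf,\zeta\rangle\,dt+(m(\pf)\nabla\mu,\nabla\zeta)_Q&=(R,\zeta)_Q,\label{eq:w1}\\
 \gamma\ell(\nabla\pf,\nabla\xi)_Q+(\partial_sF(\pf,z),\xi)_Q&=(\mu,\xi)_Q,\label{eq:w2}\\
 \eta(\partial_t\Div\bu,\Div\bm v)_Q+(\bm\sigma,\eps(\bm v))_Q&=\int_0^T\langle\bm f,\bm v\rangle\,dt,\label{eq:w3}\\
 \int_0^T\langle\partial_t\theta,\zeta\rangle\,dt-(\bm q,\nabla\zeta)_Q&=(S_f,\zeta)_Q,\label{eq:w4}\\
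 (\kappa(\pf)^{-1}\bm q,\bm w)_Q-(p,\Div\bm w)_Q&=0\label{eq:w5}
\end{align}
\end{subequations}
for all $\zeta\in L^2(V)$, $\xi\in L^2(V)\cap L^\infty(Q)$, $\bm v\in L^2(U)$ and $\bm w\in L^2(H_0(\Div,\Omega))$.
\end{definition}

\begin{remark}[Test functions]\label{rem:test}
This is \cite[Definition~1]{RSBR}, with two points made precise.

(i) There, \eqref{eq:w2} is written for all $\xi\in L^2(V)$, although $\partial_sF(\pf,z)$ is only known to be integrable in space; it is derived for bounded $\xi$ and extended by density. The same extension applies here, since the truncations of $\xi\in L^2(V)$ converge to $\xi$ in $L^2(V)$. Thus \eqref{eq:w2} holds for every $\xi\in L^2(V)$, its second term being the limit over truncations. This limit is the Lebesgue integral whenever the product is integrable.

(ii) The condition $\bm w\cdot\bm n=0$ is built into the Galerkin spaces of~\cite{RSBR} but is omitted from the definition there. It is necessary, since otherwise \eqref{eq:w5} would also impose $p=0$ on $\partial\Omega$. For example, take constant coefficients, $\cT=0$, no sources, $\theta_0=1$ and $\varepsilon_{v,0}=0$. Testing \eqref{eq:w3} with $\bu$ and \eqref{eq:w4} with $\cN_\kappa(\theta-1)$ shows that every weak solution has $p\equiv M\ne0$.
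\end{remark}

\section{Existence of weak solutions}\label{sec:existence}

\subsection{Statement of the main result}

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Assume the following.
\begin{itemize}
\item[(A1)] $\Psi\in C^2(\R)$ satisfies $\Psi\ge0$, $\Psi'(0)=0$, $\Psi''\ge-c_\Psi$ and $|\Psi'(s)|\le C_\Psi(\Psi(s)+s^2)$, with constants $c_\Psi,C_\Psi>0$.
\item[(A2)] $m$ and $\kappa$ are continuous and lie between two positive constants. $M$ and $\alpha$ are bounded, Lipschitz and $C^1$, and $\inf M>0$.
\item[(A3)] $\CC$ is Lipschitz and $C^1$. Each $\CC(s)$ is a symmetric operator on $\R^{d\times d}_{\rm sym}$, and $c_\CC|\eps|^2\le\eps:\CC(s)\eps\le C_\CC|\eps|^2$ with constants $c_\CC,C_\CC>0$.
\item[(A4)] $\cT:\R\to\R^{d\times d}_{\rm sym}$ is Lipschitz and $C^1$.
\item[(A5)] $R,S_f\in L^2$ and $\bm f\in U'$ do not depend on time.
\item[(A6)] $\pf_0\in V$, $\Psi(\pf_0)\in L^1(\Omega)$, $\theta_0\in L^2$, and $\varepsilon_{v,0}=\Div\bu_0$ for some $\bu_0\in U$.
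\item[(A7)] $\eta\ge0$.
\end{itemize}
Then there is a weak solution in the sense of Definition~\ref{def:weak} that satisfies
\begin{equation}\label{eq:estimate}
\begin{aligned}
 \esssup_{(0,T)}\Big(\|\Psi(\pf)\|_{L^1(\Omega)}&+\|\pf\|_V^2+\|\bu\|_U^2+\|\theta\|^2\Big)+\eta\|\partial_t\Div\bu\|_Q^2\\
 &+\|\pf\|_{H^1(V')}^2+\|\theta\|_{H^1(V')}^2+\|\mu\|_{L^2(V)}^2+\|\bm q\|_Q^2\le C .
\end{aligned}
\end{equation}
The constant depends only on the data and the material laws, and not on $\eta$.
\end{theorem}

\begin{remark}[Comparison of assumptions]\label{rem:assumptions}
Theorem~1 of~\cite{RSBR} is the case in which $\eta>0$, $M$ and $\alpha$ are positive constants, $\cT(0)=0$, and $\bu_0$ minimizes $\cE(\pf_0,\cdot,\theta_0)$. Its growth condition on $\Psi'$ is stated in integrated form; inserting constant functions gives the form in (A1). The functions $\CC$ and $\cT$ are called ``differentiable'' there, which we read as $C^1$. The proof in~\cite{RSBR} uses this reading too, since both its application of Peano's theorem and its passage to the limit need continuity of $\CC'$ and $\cT'$. Remark~\ref{rem:C1} says what remains without it.
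\end{remark}

\subsection{Outline of the proof}

\begin{enumerate}
\item We record growth, convexity and coercivity of the energy (Section~\ref{sec:energy}).
\item We solve each time step by minimization (Section~\ref{sec:discrete}).
\item We iterate the resulting energy inequality (Section~\ref{sec:apriori}).
\item We prove strong convergence and let the time step tend to zero (Section~\ref{sec:limit}).
\end{enumerate}
Assumptions (A1)--(A7) are in force throughout. The constants $c,C>0$ may change from line to line, but do not depend on the time step or on $\eta$.

\subsection{Bounds for the free energy}\label{sec:energy}

Put $G(s,z)=1+s^2+|z|^2+\Psi(s)$, and let $D$ denote the gradient with respect to $(s,z)$.

\begin{lemma}[Energy density]\label{lem:density}
For all $s\in\R$, $z,z_1,z_2\in Z$ and $y,h\in\R\times Z$,
\begin{gather}
 |z|^2\le C\big(1+s^2+W(s,z)\big),\qquad \big(W+|\partial_sW|+|\partial_zW|^2\big)(s,z)\le C(1+s^2+|z|^2),\label{eq:growth}\\
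 \big(\partial_zW(s,z_1)-\partial_zW(s,z_2)\big)\cdot(z_1-z_2)\ge c|z_1-z_2|^2,\label{eq:monotone}\\
 |DF(y+h)|\le Ce^{C|h|}G(y).\label{eq:shift}
\end{gather}
\end{lemma}

\begin{proof}
The quadratic form $B_s(z)=\eps:\CC(s)\eps+M(s)(\theta-\alpha(s)\tr\eps)^2$ satisfies $B_s(z)\ge c|z|^2$, because $|\theta|\le|\theta-\alpha(s)\tr\eps|+C|\eps|$. Moreover $W(s,z)=\frac12B_s(z-z_s)$, where $z_s=(\cT(s),\alpha(s)\tr\cT(s))$ and $|z_s|\le C(1+|s|)$. This gives \eqref{eq:monotone} and the first bound in \eqref{eq:growth}. The second follows from \eqref{eq:derivatives}, as $\CC'$, $\cT'$, $M'$ and $\alpha'$ are bounded. Together with (A1), it yields $|DF|+|DG|\le CG$. Hence $\log G$ is Lipschitz, so $G(y+h)\le e^{C|h|}G(y)$, and \eqref{eq:shift} follows.
\end{proof}

The balance laws prescribe the means of $\pf$ and $\theta$. For $t\in[0,T]$ we therefore define the closed affine space
\[
 \cA(t)=\big\{(\pf,\bu,\theta)\in V\times U\times L^2:\ \pf^\Omega=\pf_0^\Omega+tR^\Omega,\ \ \theta^\Omega=\theta_0^\Omega+tS_f^\Omega\big\}.
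\]

\begin{lemma}[Coercivity]\label{lem:coercive}
There is a constant $C_0$ such that $\cF(X):=\cE(X)-\langle\bm f,\bu\rangle+C_0$ satisfies
\begin{equation}\label{eq:coercive}
 1+\|\pf\|_V^2+\|\bu\|_U^2+\int_\Omega G(\pf,z)\,dx\le C\cF(X)\qquad\text{for all }X\in\cA(t),\ t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Since $|\pf^\Omega|\le C$ and $\Psi,W\ge0$, Poincar\'e's inequality gives $\|\pf\|_V^2\le C(1+\cE(X))$. By \eqref{eq:growth} and Korn's inequality, the whole left-hand side of \eqref{eq:coercive} is then at most $C(1+\cE(X))$. Young's inequality gives $|\langle\bm f,\bu\rangle|\le\frac12\cE(X)+C$, so $\cF\ge1+\frac12\cE$ if $C_0$ is large.
\end{proof}

\subsection{Discrete-in-time system}\label{sec:discrete}

Let $\tau=T/N$ with $N\in\mathbb N$, and write $\partial_\tau g^n=(g^n-g^{n-1})/\tau$. We start from $X^0=(\pf_0,\bu_0,\theta_0)\in\cA(0)$, which has finite energy by (A6). Given $X^{n-1}$, put $m_n=m(\pf^{n-1})$ and $\kappa_n=\kappa(\pf^{n-1})$, and define on $\cA(n\tau)$ the dissipation
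\[
 \cD_n(X)=\frac12\Big|R-\frac{\pf-\pf^{n-1}}{\tau}\Big|_{m_n}^2+\frac12\Big|S_f-\frac{\theta-\theta^{n-1}}{\tau}\Big|_{\kappa_n}^2+\frac\eta2\Big\|\Div\frac{\bu-\bu^{n-1}}{\tau}\Big\|^2 .
\]
The constraints ensure that the first two arguments have mean zero.

\begin{lemma}[One time step]\label{lem:step}
Let $1\le n\le N$, and let $X^{n-1}\in\cA((n-1)\tau)$ have finite energy. Then $\cF+\tau\cD_n$ has a minimizer $X^n$ on $\cA(n\tau)$, and
\begin{equation}\label{eq:step}
 \cF(X^n)+\tau\cD_n(X^n)\le(1+C\tau)\cF(X^{n-1}).
\end{equation}
Put $(\bm\sigma^n,p^n)=\partial_zW(\pf^n,z^n)$. Then $p^n\in V$, and there is $\mu^n\in V$ such that
\begin{subequations}\label{eq:disc}
\begin{align}
 (\partial_\tau\pf^n,\zeta)+(m_n\nabla\mu^n,\nabla\zeta)&=(R,\zeta),\label{eq:d1}\\
 \gamma\ell(\nabla\pf^n,\nabla\xi)+(\partial_sF(\pf^n,z^n),\xi)&=(\mu^n,\xi),\label{eq:d2}\\
 \eta(\Div\partial_\tau\bu^n,\Div\bm v)+(\bm\sigma^n,\eps(\bm v))&=\langle\bm f,\bm v\rangle,\label{eq:d3}\\
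 (\partial_\tau\theta^n,\zeta)+(\kappa_n\nabla p^n,\nabla\zeta)&=(S_f,\zeta)\label{eq:d4}
\end{align}
\end{subequations}
for all $\zeta\in V$, $\xi\in V\cap L^\infty(\Omega)$ and $\bm v\in U$. Furthermore,
\begin{equation}\label{eq:dissipation}
 2\cD_n(X^n)=\int_\Omega m_n|\nabla\mu^n|^2+\kappa_n|\nabla p^n|^2+\eta|\Div\partial_\tau\bu^n|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
\emph{A competitor.} The state $Y=X^{n-1}+\tau(R^\Omega,\bm0,S_f^\Omega)$ lies in $\cA(n\tau)$, and
\[
 2\cD_n(Y)=|R-R^\Omega|_{m_n}^2+|S_f-S_f^\Omega|_{\kappa_n}^2\le C .
\]
Passing from $X^{n-1}$ to $Y$ leaves $\nabla\pf$ and $\bu$ unchanged and shifts the argument of $F$ by at most $C\tau$. By the mean value theorem, \eqref{eq:shift} and \eqref{eq:coercive},
\[
 \cF(Y)+\tau\cD_n(Y)\le\cF(X^{n-1})+C\tau\int_\Omega G(\pf^{n-1},z^{n-1})\,dx+C\tau\le(1+C\tau)\cF(X^{n-1}).
\]
So the infimum is finite, and every minimizer satisfies \eqref{eq:step}.

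\emph{Existence.} By \eqref{eq:coercive}, some minimizing sequence $X_j$ converges weakly to a state $X\in\cA(n\tau)$, with $\pf_j\to\pf$ in $L^2$ and a.e. Convexity of $W$ in $z$ gives
\[
 \int_\Omega W(\pf_j,z_j)\,dx\ge\int_\Omega W(\pf_j,z)\,dx+\big(\partial_zW(\pf_j,z),z_j-z\big).
\]
By \eqref{eq:growth} and (T2), the right-hand side tends to $\int_\Omega W(\pf,z)\,dx$. Fatou's lemma applies to $\Psi(\pf_j)$. The remaining terms of $\cF+\tau\cD_n$ are convex and continuous, hence weakly lower semicontinuous. Thus $X^n:=X$ is a minimizer.

\emph{Euler-Lagrange equations.} For fixed $\pf^n$, the functional is quadratic and continuous in $(\bu,\theta)$. Varying $\bu$ gives \eqref{eq:d3}. Varying $\theta$ in directions from $L^2_0$ shows that $p^n-\cN_{\kappa_n}(S_f-\partial_\tau\theta^n)$ is constant. Hence $p^n\in V$, and \eqref{eq:d4} follows from \eqref{eq:neumann}.

Now vary $\pf$ in a direction $\xi\in V\cap L^\infty(\Omega)$ of mean zero. We may differentiate under the integral by \eqref{eq:shift}, since $G(\pf^n,z^n)\in L^1(\Omega)$. This gives \eqref{eq:d2} for such $\xi$, with $\mu^n=\cN_{m_n}(R-\partial_\tau\pf^n)+\lambda$ and any $\lambda\in\R$. Choose $\lambda$ so that \eqref{eq:d2} also holds for $\xi=1$; it then holds for all $\xi\in V\cap L^\infty(\Omega)$. Equation \eqref{eq:d1} follows from \eqref{eq:neumann}, and \eqref{eq:dissipation} from the definition of $|\cdot|_a$.
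\end{proof}

\subsection{\textit{A priori} estimates}\label{sec:apriori}

For any of the discrete quantities $g^n$ and $t\in((n-1)\tau,n\tau]$, let $g_\tau(t)=g^n$, and let $\pf_\tau^-(t)=\pf^{n-1}$. Put $\omega^n=\sqrt\eta\,\Div\bu^n$. We denote by $\hat\pf_\tau$, $\hat\theta_\tau$, $\hat\omega_\tau$ the continuous piecewise affine interpolants of $\pf^n$, $\theta^n$, $\omega^n$. Their time derivatives are the difference quotients.

\begin{lemma}[Uniform bounds]\label{lem:bounds}
We have
\begin{align*}
 \max_{0\le n\le N}\Big(\|\Psi(\pf^n)\|_{L^1(\Omega)}+\|\pf^n\|_V^2+\|\bu^n\|_U^2+\|\theta^n\|^2\Big)&\le C,\\
 \|\mu_\tau\|_{L^2(V)}+\|p_\tau\|_{L^2(V)}+\|\partial_t\hat\omega_\tau\|_Q+\|\partial_t\hat\pf_\tau\|_{L^2(V')}+\|\partial_t\hat\theta_\tau\|_{L^2(V')}&\le C .
\end{align*}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:step} gives $\cF(X^n)\le e^{CT}\cF(X^0)$, and \eqref{eq:coercive} yields the first line. Summing \eqref{eq:step} then gives $\sum_n\tau\cD_n(X^n)\le C$. By \eqref{eq:dissipation}, this bounds $\nabla\mu_\tau$, $\nabla p_\tau$ and $\partial_t\hat\omega_\tau$ in $L^2(Q)$. For the means, \eqref{eq:d2} with $\xi=1$, the identity $p^n=\partial_\theta F(\pf^n,z^n)$ and \eqref{eq:shift} show that
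\[
 |(\mu^n,1)|+|(p^n,1)|\le C\int_\Omega G(\pf^n,z^n)\,dx\le C .
\]
Poincar\'e's inequality now bounds $\mu_\tau$ and $p_\tau$ in $L^2(V)$. The last two bounds follow from \eqref{eq:d1} and \eqref{eq:d4}.
\end{proof}

\subsection{Compactness and passage to the limit}\label{sec:limit}

All limits below are taken as $\tau\to0$ along a subsequence, which we do not relabel.

\begin{lemma}[Convergence from the uniform bounds]\label{lem:weak}
There are $\pf,\mu,\bu,\theta$ such that, with $\omega=\sqrt\eta\,\Div\bu$,
\begin{align*}
 (\pf_\tau,\bu_\tau,\theta_\tau)&\to(\pf,\bu,\theta)&&\text{weakly-$*$ in }L^\infty(V\times U\times L^2),\\
 (\hat\pf_\tau,\hat\theta_\tau,\hat\omega_\tau)&\to(\pf,\theta,\omega)&&\text{weakly in }H^1(V'\times V'\times L^2),\\
 \mu_\tau&\to\mu&&\text{weakly in }L^2(V),\\
 \pf_\tau,\ \pf_\tau^-&\to\pf&&\text{strongly in }L^2(Q)\text{ and a.e.\ in }Q,\\
 \theta_\tau&\to\theta&&\text{strongly in }L^2(V').
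\end{align*}
Moreover, $\pf(0)=\pf_0$, $\theta(0)=\theta_0$ and $\omega(0)=\sqrt\eta\,\varepsilon_{v,0}$.
\end{lemma}

\begin{proof}
The embeddings $V\subset L^2\subset V'$ are compact. By Lemma~\ref{lem:bounds} and (T1), we may assume that $\hat\pf_\tau\to\pf$ in $C([0,T];L^2)$ and $\hat\theta_\tau\to\theta$ in $C([0,T];V')$. Each of $\pf_\tau(t)$, $\pf_\tau^-(t)$, $\theta_\tau(t)$ is a value of the affine interpolant at a time within $\tau$ of $t$. Since the limits are uniformly continuous, these functions converge uniformly in $t$ to the same limits. This gives the last two lines. The first three follow from Lemma~\ref{lem:bounds} by weak compactness, the limit of $\hat\omega_\tau$ being identified by
\begin{equation}\label{eq:omega}
 \|\hat\omega_\tau-\omega_\tau\|_Q\le\tau\|\partial_t\hat\omega_\tau\|_Q\le C\tau .
\end{equation}
The affine interpolants have the stated initial values for every $\tau$, and the second line preserves them.
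\end{proof}

The next lemma is the main step.

\begin{lemma}[Strain, fluid content and pressure]\label{lem:strong}
We have $z_\tau\to z$ and $(\bm\sigma_\tau,p_\tau)\to(\bm\sigma,p)=\partial_zW(\pf,z)$ strongly in $L^2(Q)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:monotone}, and then \eqref{eq:d3} with $\bm v=\bu_\tau(t)-\bu(t)$:
\begin{align*}
 c\|z_\tau-z\|_Q^2
 &\le(\bm\sigma_\tau,\eps(\bu_\tau-\bu))_Q+(p_\tau,\theta_\tau-\theta)_Q-\big(\partial_zW(\pf_\tau,z),z_\tau-z\big)_Q\\
 &=\int_0^T\langle\bm f,\bu_\tau-\bu\rangle\,dt+(p_\tau,\theta_\tau-\theta)_Q-\big(\partial_zW(\pf_\tau,z),z_\tau-z\big)_Q-(\partial_t\hat\omega_\tau,\omega_\tau-\omega)_Q .
\end{align*}
In the last line, the first term tends to zero by weak convergence. For the second,
\[
 |(p_\tau,\theta_\tau-\theta)_Q|\le\|p_\tau\|_{L^2(V)}\|\theta_\tau-\theta\|_{L^2(V')}\to0 .
\]
The third tends to zero because $\partial_zW(\pf_\tau,z)$ converges strongly in $L^2(Q)$ by \eqref{eq:growth} and (T2), while $z_\tau-z\to0$ weakly. For the fourth, \eqref{eq:omega}, the weak convergence of $\hat\omega_\tau$ and $\hat\omega_\tau(0)=\omega(0)$ give
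\[
 (\partial_t\hat\omega_\tau,\omega_\tau-\omega)_Q
 =\big(\partial_t(\hat\omega_\tau-\omega),\hat\omega_\tau-\omega\big)_Q+o(1)
 =\tfrac12\|\hat\omega_\tau(T)-\omega(T)\|^2+o(1).
\]
As this term is subtracted, $\limsup\|z_\tau-z\|_Q^2\le0$. The convergence of $(\bm\sigma_\tau,p_\tau)=\partial_zW(\pf_\tau,z_\tau)$ follows from \eqref{eq:growth} and (T2).
\end{proof}

Assumption (A1) allows $\Psi$ to grow exponentially, in which case the energy bounds $\Psi'(\pf_\tau)$ only in $L^1$. We obtain uniform integrability from the equation.

\begin{lemma}[Double-well potential]\label{lem:potential}
We have $\Psi'(\pf_\tau)\to\Psi'(\pf)$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
By (A1), the function $b(s)=\frac\gamma\ell(\Psi'(s)+c_\Psi s)$ is nondecreasing and $b(0)=0$. Equation \eqref{eq:d2} can be written as
\[
 \gamma\ell(\nabla\pf_\tau,\nabla\xi)+(b(\pf_\tau),\xi)=(g_\tau,\xi),\qquad
 g_\tau:=\mu_\tau+\tfrac\gamma\ell c_\Psi\pf_\tau-\partial_sW(\pf_\tau,z_\tau).
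\]
The sequence $g_\tau$ is uniformly integrable on $Q$. Indeed, its first two terms are bounded in $L^2(Q)$, and the third is dominated by $C(1+\pf_\tau^2+|z_\tau|^2)$, which converges in $L^1(Q)$ by Lemmas~\ref{lem:weak} and~\ref{lem:strong}.

For $k>0$, take $\xi=\beta_k(\pf_\tau(t))$ with $\beta_k(s)=\operatorname{sign}(s)\min\{(|s|-k)_+,1\}$. This function is bounded, Lipschitz and nondecreasing, so $\xi$ is admissible and the gradient term is nonnegative. Since $b\beta_k\ge0$, integration in time gives
\[
 \int_{\{|\pf_\tau|>k+1\}}|b(\pf_\tau)|\,dx\,dt\le\int_{\{|\pf_\tau|>k\}}|g_\tau|\,dx\,dt .
\]
The set $\{|\pf_\tau|>k\}$ has measure at most $C/k^2$, so the right-hand side tends to zero as $k\to\infty$, uniformly in $\tau$. As $b$ is bounded on $[-k-1,k+1]$, the sequence $b(\pf_\tau)$ is uniformly integrable. It converges a.e.\ to $b(\pf)$, and the claim follows from (T2).
\end{proof}

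\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert test functions $\zeta,\xi,\bm v$ from Definition~\ref{def:weak} into \eqref{eq:disc} and integrate in time. The linear terms converge by Lemma~\ref{lem:weak}. By Lemma~\ref{lem:strong}, $\bm\sigma_\tau\to\bm\sigma$ in $L^2(Q)$, and with Lemma~\ref{lem:bounds} also $p_\tau\to p$ weakly in $L^2(V)$. Dominated convergence gives $m(\pf_\tau^-)\nabla\zeta\to m(\pf)\nabla\zeta$ and $\kappa(\pf_\tau^-)\nabla\zeta\to\kappa(\pf)\nabla\zeta$ in $L^2(Q)$, so the two diffusion terms converge. Finally, \eqref{eq:growth} and (T2) give
\begin{equation}\label{eq:dsW}
 \partial_sW(\pf_\tau,z_\tau)\to\partial_sW(\pf,z)\quad\text{in }L^1(Q),
\end{equation}
and with Lemma~\ref{lem:potential} we get $\partial_sF(\pf_\tau,z_\tau)\to\partial_sF(\pf,z)$ in $L^1(Q)$.

This proves \eqref{eq:w1}--\eqref{eq:w4} with $\bm q:=-\kappa(\pf)\nabla p$, and \eqref{eq:w5} is Green's formula. The initial conditions were obtained in Lemma~\ref{lem:weak}. Estimate \eqref{eq:estimate} follows from Lemma~\ref{lem:bounds} by weak and weak-$*$ lower semicontinuity of norms, and by Fatou's lemma for $\Psi(\pf_\tau(t))$ at a.e.\ time $t$.
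\end{proof}

\begin{remark}[Discontinuous derivatives]\label{rem:C1}
Continuity of $\CC'$ and $\cT'$ enters only in \eqref{eq:dsW}. Suppose that $\CC$ and $\cT$ are Lipschitz and differentiable but not $C^1$. The sequence in \eqref{eq:dsW} is still uniformly integrable, so a subsequence converges weakly in $L^1(Q)$ by the Dunford-Pettis theorem. All conclusions then hold with this limit in place of $\partial_sW(\pf,z)$. By (T2), the two agree a.e.\ on the set where $\pf$ is a point of continuity of $\CC'$ and $\cT'$. We do not claim that they agree elsewhere.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The existence theorem of~\cite{RSBR} follows from one minimization per time step and one limit. Beyond growth bounds, the only property of the poroelastic energy that the proof uses is its uniform convexity in strain and fluid content jointly. The viscosity contributes only a term of favorable sign in Lemma~\ref{lem:strong}. Theorem~\ref{thm:main} therefore also gives global weak solutions for $\eta=0$ with phase-dependent $M$ and $\alpha$, which is the model as proposed in~\cite{Storvik2022}. Removing these restrictions is named as a task for future research in~\cite[Section~5]{RSBR}, and we know of no complete earlier proof for this case.

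We have not revisited the separate result of~\cite{RSBR} on continuous dependence for constant coefficients, nor the mixed boundary conditions and state-dependent sources of~\cite{AGH}.

\begin{thebibliography}{99}

\bibitem{Storvik2022}
E.~Storvik, J.~W.~Both, J.~M.~Nordbotten, F.~A.~Radu,
A Cahn-Hilliard-Biot system and its generalized gradient flow structure,
Appl. Math. Lett. 126 (2022) 107799.

\bibitem{RSBR}
C.~Riethm\"uller, E.~Storvik, J.~W.~Both, F.~A.~Radu,
Well-posedness analysis of the Cahn-Hilliard-Biot model,
arXiv:2310.18231.

\bibitem{ElliottGarcke}
C.~M.~Elliott, H.~Garcke,
On the Cahn-Hilliard equation with degenerate mobility,
SIAM J. Math. Anal. 27 (1996) 404--423.

\bibitem{Garcke2003}
H.~Garcke,
On Cahn-Hilliard systems with elasticity,
Proc. Roy. Soc. Edinburgh Sect. A 133 (2003) 307--331.

\bibitem{GLS}
H.~Garcke, K.~F.~Lam, A.~Signori,
On a phase field model of Cahn-Hilliard type for tumour growth with mechanical effects,
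Nonlinear Anal. Real World Appl. 57 (2021) 103192.

\bibitem{Showalter}
R.~E.~Showalter,
Diffusion in poro-elastic media,
J. Math. Anal. Appl. 251 (2000) 310--340.

\bibitem{Both2019}
J.~W.~Both, K.~Kumar, J.~M.~Nordbotten, F.~A.~Radu,
The gradient flow structures of thermo-poro-visco-elastic processes in porous media,
arXiv:1907.03134.

\bibitem{AGH}
H.~Abels, H.~Garcke, J.~Haselb\"ock,
Existence of weak solutions to a Cahn-Hilliard-Biot system,
Nonlinear Anal. Real World Appl. 81 (2025) 104194.

\bibitem{Fritz}
M.~Fritz,
On the well-posedness of the Cahn-Hilliard-Biot model and its applications to tumor growth,
arXiv:2310.07050, revised version.

\bibitem{AH}
H.~Abels, J.~Haselb\"ock,
Local well-posedness of the Cahn-Hilliard-Biot system,
preprint, 2025.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, G.~Savar\'e,
Gradient Flows in Metric Spaces and in the Space of Probability Measures,
2nd ed., Birkh\"auser, 2008.

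\bibitem{RS2026}
C.~Riethm\"uller, E.~Storvik,
On the convergence and efficiency of splitting schemes for the Cahn-Hilliard-Biot model,
arXiv:2601.22854.

\bibitem{AltLuckhaus}
H.~W.~Alt, S.~Luckhaus,
Quasilinear elliptic-parabolic differential equations,
Math. Z. 183 (1983) 311--341.

\bibitem{KR}
M.~Kru\v{z}\'{\i}k, T.~Roub\'{\i}\v{c}ek,
Mathematical Methods in Continuum Mechanics of Solids,
Springer, 2019.

\bibitem{BrezisStrauss}
H.~Brezis, W.~A.~Strauss,
Semi-linear second-order elliptic equations in $L^1$,
J. Math. Soc. Japan 25 (1973) 565--590.

\bibitem{Simon}
J.~Simon,
Compact sets in the space $L^p(0,T;B)$,
Ann. Mat. Pura Appl. (4) 146 (1987) 65--96.

\end{thebibliography}

\end{document}
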